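\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\p{{\bf p}}
\def\q{{\bf q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof that dense graphs have rigid parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Raz and Solymosi showed that a planar framework with $n$ vertices, no three of them
collinear, and $C_0n^{3/2}\log n$ edges contains a rigid subframework on at least three
vertices. Their argument rests on the Guth--Katz incidence theorems and on an extension
of them due to Koll\'ar. We give a short proof that uses no incidence theorem. Its main
tools are double counting and the fact that a meromorphic function on a compact Riemann
surface has as many zeros as poles. The proof also removes the logarithmic factor:
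$9n^{3/2}$ edges suffice.
\end{abstract}

\section{Introduction}
A {\it framework} $(G,\p)$ consists of a graph $G=([n],E)$ and an embedding
$\p=(p_1,\ldots,p_n)$ of its vertices in $\R^2$. Another framework $(G,\q)$ is
{\it equivalent} to it if the equality $\|q_i-q_j\|=\|p_i-p_j\|$ holds for all edges
$\{i,j\}$, and {\it congruent} to it if the equality holds for all pairs of vertices.
The framework $(G,\p)$ is {\it rigid} if equivalence implies congruence for all $\q$
sufficiently close to $\p$.

When $\p$ is generic, rigidity depends on $G$ alone (Asimow and Roth~\cite{AR}), and it is
decided by the counting condition of Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Lam}.
Special embeddings can behave very differently. In Dixon's mechanism~\cite{Dix}, the two
sides of a complete bipartite graph are placed at the points $(\sqrt{i+t},0)$ and
$(0,\sqrt{j-t})$, for $i,j=1,\ldots,n/2$. As $t$ varies near $0$, all edge lengths are
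preserved, while every distance within a side changes. Thus even $n^2/4$ edges do not
force a rigid subframework on three or more vertices.

Raz and Solymosi~\cite[Theorem 1.1]{RS} showed that if no three vertices are collinear,
then $C_0n^{3/2}\log n$ edges do force one, for an absolute constant $C_0$. (The journal
version has $(\log n)^\beta$, for a constant $\beta$, in place of $\log n$.) They convert
a pair of equivalent frameworks into a configuration of lines in $\R^3$, control its
reguli through the work of Bolker and Roth~\cite{BR} on bipartite frameworks, and run an
induction based on the incidence bounds of Guth and Katz~\cite{GK}, as extended by
Koll\'ar in an appendix to~\cite{RS}.

\paragraph{Our results.}
We give a direct proof of the following statement, which implies the theorem of Raz and
Solymosi.

\begin{thm}\label{main}
Let $G$ be a graph with vertex set $[n]$ and at least $9n^{3/2}$ edges. Then there is a
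set $S\subset[n]$, with $|S|\ge 3$, such that $(G[S],\p|_S)$ is rigid for every injective
embedding $\p$ in $\R^2$ with no three collinear points.
\end{thm}

The exponent $3/2$ may well be far from the truth. The hypercube construction
in~\cite{RS} shows only that $\Omega(n\log n)$ edges are needed, and Pach, Raz and
Solymosi~\cite{PRS} conjecture a related statement with exponent $7/6$.

For the proof we take $S$ to be a smallest nonempty set that spans at least $9|S|^{3/2}$
edges. If the framework on $S$ is not rigid, it moves along a complex algebraic curve.
The poles of the squared distances on this curve arrange the vertices in rows and columns,
with every edge inside a row or a column. We show that in one such arrangement, the pairs
of vertices that share neither a row nor a column have at most $38$ common neighbors on
average. The minimality of $S$ forces this average to exceed $40$.

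The passage from a motion to rows and columns is due to Grasegger, Legersk\'y and
Schicho~\cite{GLS1,GLS2}. Our grids are a form of their {\it active NAC-colorings}, and we
reprove the little that we need about them. The use of a minimal dense subgraph
corresponds to the induction in~\cite{RS}, and the path counting in Lemma~\ref{lem:paths}
adapts that of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. The product formula, which is the
arithmetic analogue of the balance between zeros and poles, has recently been applied to
planar distance problems (see, e.g.,~\cite{OAI,Rich}). The only results that we use without
proof are three textbook facts about curves.

Section~\ref{sec:grids} states these facts and constructs the grids.
Section~\ref{sec:common} describes how the common neighbors of two vertices are placed in
the grids, and Section~\ref{sec:paths} deduces the upper bound on their average number.
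The lower bound, which finishes the proof of Theorem~\ref{main}, is in
Section~\ref{sec:proof}.

\section{Rigidity in the plane and grids}\label{sec:grids}
For a meromorphic function $f$ on a Riemann surface, let $\nu_x(f)$ denote its order at
the point $x$. The order is positive at a zero and negative at a pole, and
$\nu_x(0)=\infty$. We have $\nu_x(fg)=\nu_x(f)+\nu_x(g)$ and
$\nu_x(f\pm g)\ge\min\{\nu_x(f),\nu_x(g)\}$, with equality if the two orders differ.
We use the following standard facts; see \cite[Section 6]{Mum} for the first and
\cite[Chapters 7 and 8]{Ful} for the other two.
\begin{itemize}
\item[(A)] Any two distinct points of an irreducible variety in $\C^N$ lie on an
irreducible algebraic curve contained in that variety.
\item[(B)] For every irreducible algebraic curve $\gamma\subset\C^N$, there is a compact
connected Riemann surface $X$ and an $N$-tuple of meromorphic functions on $X$ that maps
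the complement of their poles onto $\gamma$.
\item[(C)] A meromorphic function $f\not\equiv0$ on such a surface has finitely many zeros
and poles, and $\sum_{x\in X}\nu_x(f)=0$. If $f$ is not constant, it has a pole.
\end{itemize}

Throughout Sections~\ref{sec:grids}--\ref{sec:paths}, we fix a {\it non-rigid} framework
$(G,\p)$ whose points are distinct, with no three collinear. We identify $\R^2$ with $\C$.
Given functions $z_1,\ldots,z_n,w_1,\ldots,w_n$, we write
$$
z_{ij}:=z_i-z_j,\qquad w_{ij}:=w_i-w_j,\qquad d_{ij}:=z_{ij}w_{ij}.
$$

\begin{lem}\label{lem:curve}
There exist a compact connected Riemann surface $X$, a point $o\in X$, and meromorphic
functions $z_i,w_i$ on $X$, with $z_i(o)=p_i$ and $w_i(o)=\bar p_i$ for $i\in[n]$, such that
$d_{ij}$ is a nonzero constant for every edge $\{i,j\}$, and is non-constant for some pair
$\{i,j\}$.
\end{lem}
\begin{proof}
The equations $d_{ij}=|p_i-p_j|^2$, for $\{i,j\}\in E$, define an algebraic set in
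$\C^{2n}$, which contains $(\q,\bar\q)$ whenever $(G,\q)$ is equivalent to $(G,\p)$. It has
finitely many irreducible components, and those that miss $(\p,\bar\p)$ miss a
neighborhood of it. Since $(G,\p)$ is not rigid, some component therefore contains both
$(\p,\bar\p)$ and a point $(\q,\bar\q)$ with $(G,\q)$ not congruent to $(G,\p)$. Join these
two points by a curve as in (A), and parametrize it as in (B). Some $d_{ij}$ takes
different values at the two points, so it is not constant.
\end{proof}

Every pair $\Gamma=(x,r)\in X\times\Z$ defines two equivalence relations on the vertices.
We say that $i$ and $j$ are
$$
\text{in the same {\it row} if }\ \nu_x(z_{ij})>r,\qquad
\text{in the same {\it column} if }\ \nu_x(w_{ij})\ge -r.
$$
We call $\Gamma$ a {\it grid}; different pairs $(x,r)$ count as different grids, even if
their rows and columns agree. A {\it cell} is the (possibly empty) intersection of a row
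and a column. For an edge $\{i,j\}$ we have $\nu_x(w_{ij})=-\nu_x(z_{ij})$, so
{\it the ends of an edge share a row or a column, but not both}. We call the edge
{\it horizontal} or {\it vertical}, accordingly.

The grid $\Gamma$ {\it separates} a pair $\{i,j\}$ if $i$ and $j$ share neither a row nor a
column, that is, if $\nu_x(z_{ij})\le r<-\nu_x(w_{ij})$. Both orders are finite, since
$p_i\ne p_j$. Hence, for every $x\in X$,
\begin{equation}\label{eq:poles}
\#\{r\in\Z\mid (x,r)\text{ separates }\{i,j\}\}=\max\{0,-\nu_x(d_{ij})\}.
\end{equation}
Let $P_\Gamma$ denote the set of pairs separated by $\Gamma$. By \eqref{eq:poles},
Lemma~\ref{lem:curve} and (C),
\begin{equation}\label{eq:finite}
0<\sum_\Gamma|P_\Gamma|<\infty.
\end{equation}

\section{Common neighbors of two vertices}\label{sec:common}
Let $c_{ij}$ denote the number of common neighbors of $i$ and $j$ in $G$. If $\Gamma$
separates $\{i,j\}$, then each common neighbor lies either in the row of $i$ and the column
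of $j$, or in the row of $j$ and the column of $i$. We call these two cells the
{\it corners} of the pair. Count the common neighbors in each of the two corners, and let
$m_{ij}(\Gamma)$ be the smaller of the two counts.

Our first lemma is the one that excludes Dixon's mechanism.

\begin{lem}\label{lem:cells}
In every grid, two distinct vertices of a cell have at most two common neighbors in any
one cell.
\end{lem}
\begin{proof}
Suppose that $i\ne j$ share a cell of the grid $(x,r)$, and that $k,l$ are common neighbors
of $i$ and $j$ that also share a cell. Consider the identity
$$
z_{ij}w_{kl}+z_{kl}w_{ij}=d_{il}+d_{jk}-d_{ik}-d_{jl}.
$$
The right-hand side is constant, and each product on the left has order greater than
$r-r=0$ at $x$. So the constant is zero. At $o$ the left-hand side equals
$2\langle p_i-p_j,p_k-p_l\rangle$. Thus all the common neighbors in one cell are embedded
in a line perpendicular to $p_i-p_j$, and there are at most two of them.
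\end{proof}

The second lemma says that, on average, each corner receives a fixed share of the common
neighbors.

\begin{lem}\label{lem:split}
For every pair $\{i,j\}$, summing over the grids $\Gamma$ that separate it, we have
$$
\sum_\Gamma c_{ij}\le\sum_\Gamma\bigl(6m_{ij}(\Gamma)+2\bigr).
$$
\end{lem}
\begin{proof}
Put $c:=c_{ij}$; we may assume that $c\ge3$. Put $\mu_x:=\max\{0,-\nu_x(d_{ij})\}$. By
\eqref{eq:poles}, the number of separating grids is $D:=\sum_x\mu_x$. For a common neighbor
$k$, define
$$
f_k:=z_{ik}w_{jk},\qquad g_k:=z_{jk}w_{ik}.
$$
Then
\begin{equation}\label{eq:fg}
f_kg_k=d_{ik}d_{jk},\qquad f_k+g_k=d_{ik}+d_{jk}-d_{ij},
\end{equation}
where $d_{ik}$ and $d_{jk}$ are nonzero constants. By the first equation, $f_k$ and $g_k$
have opposite orders at every point $x$, and by the second, these orders are $\pm\mu_x$.
In a separating grid $(x,r)$, if $k$ lies in the row of $i$ and the column of $j$, then
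$\nu_x(f_k)>0$, and so $\nu_x(f_k)=\mu_x$. Likewise, if $k$ lies in the other corner, then
$\nu_x(g_k)=\mu_x$.

Call a pair $\{k,l\}$ of common neighbors {\it good} if $p_k-p_l$ is not parallel to
$p_i-p_j$. We claim that a good pair is split between the two corners in at least $D/3$ of
the separating grids. To see this, consider
$$
F:=(f_k-f_l)(g_k-g_l).
$$
At $o$ the two factors are complex conjugates, and the first has imaginary part
$\operatorname{Im}\bigl((p_k-p_l)(\bar p_i-\bar p_j)\bigr)\ne0$. So $F\not\equiv0$. At every
point $x$ we have $\nu_x(F)\ge-2\mu_x$.

Let $U$ be the set of points $x$ for which some separating grid $(x,r)$ puts $k$ and $l$ in
the same corner. At $x\in U$, one factor of $F$ vanishes to order at least $\mu_x$. The
other factor has no pole at $x$, because the sum of the two factors is constant, by
\eqref{eq:fg}. Hence $\nu_x(F)\ge\mu_x$ for $x\in U$. With $N:=\sum_{x\notin U}\mu_x$,
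fact (C) gives
$$
0=\sum_x\nu_x(F)\ge(D-N)-2N.
$$
So $N\ge D/3$. All the $N$ separating grids $(x,r)$ with $x\notin U$ split $\{k,l\}$, which
proves the claim.

Since no three points are collinear, each common neighbor belongs to at least $c-2$ good
pairs. A separating grid $\Gamma$ splits at most $c\cdot m_{ij}(\Gamma)$ pairs of common
neighbors. Therefore
$$
\frac{c(c-2)}2\cdot\frac D3\le c\sum_\Gamma m_{ij}(\Gamma),
$$
that is, $cD\le 6\sum_\Gamma m_{ij}(\Gamma)+2D$.
\end{proof}

\section{Paths of length two in a grid}\label{sec:paths}
We now bound the numbers $m_{ij}(\Gamma)$ from above, one grid at a time.

\begin{lem}\label{lem:paths}
For every grid $\Gamma$, we have $\sum_{\{i,j\}\in P_\Gamma}m_{ij}(\Gamma)\le6|P_\Gamma|$.
\end{lem}
\begin{proof}
Two rows and two columns form a rectangle of four cells $A,B,A',B'$, with $A$ opposite to
$A'$ and $B$ opposite to $B'$. Each separated pair joins opposite cells of exactly one
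rectangle. So it suffices to prove that
\begin{equation}\label{eq:rect}
\sum_{i\in A,\;j\in A'}m_{ij}(\Gamma)\le4|A||A'|+2|B||B'|,
\end{equation}
and to sum this over both diagonals of every rectangle.

We may assume that $A,A'$ are nonempty and that $|B|\le|B'|$. Let $k$ range over the
vertices of $B$ that have neighbors in both $A$ and $A'$, and let $a_k,a_k'\ge1$ be the
numbers of these neighbors. Since $B$ is a corner of every pair in \eqref{eq:rect}, the
left-hand side of \eqref{eq:rect} is at most
\begin{equation}\label{eq:three}
\sum_k a_ka_k'\le\sum_k(a_k-1)(a_k'-1)+\sum_ka_k+\sum_ka_k'.
\end{equation}
Lemma~\ref{lem:cells}, applied to the pairs in $A$, gives
$$
\sum_k(a_k-1)^2\le2\sum_k\binom{a_k}2\le4\binom{|A|}2\le2|A|^2,
$$
and similarly for $A'$. By Cauchy--Schwarz, the first sum on the right of
\eqref{eq:three} is at most $2|A||A'|$. Next, let $b_i$ be the number of neighbors of $i$
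in $B$. Using $b_i\le1+\binom{b_i}2$ and applying Lemma~\ref{lem:cells} to the pairs in $B$,
we get
$$
\sum_ka_k\le\sum_{i\in A}b_i\le|A|+2\binom{|B|}2\le|A||A'|+|B||B'|.
$$
The same bound holds for $\sum_ka_k'$, and \eqref{eq:rect} follows.
\end{proof}

\begin{cor}\label{cor:grid}
There is a grid $\Gamma$ with $P_\Gamma\ne\emptyset$ and
$\sum_{\{i,j\}\in P_\Gamma}c_{ij}\le38|P_\Gamma|$.
\end{cor}
\begin{proof}
Summing Lemma~\ref{lem:split} over all pairs, and then applying Lemma~\ref{lem:paths}, we get
$$
\sum_\Gamma\sum_{\{i,j\}\in P_\Gamma}c_{ij}
\le\sum_\Gamma\sum_{\{i,j\}\in P_\Gamma}\bigl(6m_{ij}(\Gamma)+2\bigr)
\le38\sum_\Gamma|P_\Gamma|.
$$
In view of \eqref{eq:finite}, one of the grids has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $S$ be a smallest nonempty set of vertices that spans at least $9|S|^{3/2}$ edges.
Clearly $|S|\ge3$. We replace $G$ by $G[S]$ and $n$ by $|S|$. Now $G$ has at least
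$9n^{3/2}$ edges, and every set of $s<n$ vertices spans at most $9s^{3/2}$ edges. In
particular, every vertex has degree at least $9n^{3/2}-9(n-1)^{3/2}\ge9\sqrt n$.

Suppose that $(G,\p)$ is not rigid, for some $\p$ as in the theorem, and let $\Gamma$ be the
grid given by Corollary~\ref{cor:grid}.

\paragraph{A partition of the vertices.}
Let $h_k$ and $v_k$ be the numbers of horizontal and of vertical edges at the vertex $k$.
Assign $k$ to its row if $h_k\ge v_k$, and to its column otherwise. Grouping together the
vertices assigned to the same row, or to the same column, we get a partition of the vertex
set into nonempty parts, of sizes $n_1,\ldots,n_t$. The two vertices of a separated pair
lie in different parts, so $t\ge2$ and
$$
|P_\Gamma|\le\frac12\sum_{s=1}^tn_s(n-n_s).
$$
Let $e$ be the number of edges that join different parts. By the minimality of $S$,
\begin{equation}\label{eq:cross}
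e\ge9n^{3/2}-9\sum_{s=1}^tn_s^{3/2}
=9\sum_{s=1}^t\frac{n_s(n-n_s)}{\sqrt n+\sqrt{n_s}}
\ge\frac{9|P_\Gamma|}{\sqrt n}.
\end{equation}
A horizontal edge that joins different parts has an end $k$ that was assigned to its
column, and there $h_k=\min\{h_k,v_k\}$. The symmetric statement holds for vertical edges.
Hence
\begin{equation}\label{eq:min}
\sum_k\min\{h_k,v_k\}\ge e.
\end{equation}

\paragraph{Too many common neighbors.}
The ends of a path of length two are separated if and only if one of its edges is
horizontal and the other is vertical. Count such paths by their middle vertex. Using
$\max\{h_k,v_k\}\ge\frac92\sqrt n$, and then \eqref{eq:min} and \eqref{eq:cross}, we obtain
$$
\sum_{\{i,j\}\in P_\Gamma}c_{ij}=\sum_kh_kv_k
\ge\frac92\sqrt n\sum_k\min\{h_k,v_k\}
\ge\frac{81}2|P_\Gamma|>38|P_\Gamma|.
$$
This contradicts the choice of $\Gamma$, so $(G,\p)$ is rigid. \hfill$\qed$

\end{document}
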